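# The Suslin hypothesis under AD, without AD⁺

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Jackson proved the Suslin hypothesis, SH, from $\mathsf{AD}^+ + V=\mathbf L(\mathcal P(\mathbb R))$. We show that $\mathsf{AD}^+$ can be weakened to $\mathsf{AD}+\mathsf{DC}_{\mathbb R}$ whenever $\operatorname{cf}\Theta>\omega_1$. With no assumption on $V$ or $\Theta$, $\mathsf{AD}+\mathsf{DC}_{\mathbb R}$ implies that no Suslin line is a surjective image of $\lambda\times\mathbb R$ for an ordinal $\lambda$. Both results follow from a characterization of the suborders of the real line. We also construct a model of $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}^+$ with a Suslin line and a Suslin tree. Thus SH is independent of $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$.

## 1. Introduction

We work in ZF, and "countable" includes finite. A *Suslin line* is a complete dense nonseparable linear order without endpoints in which every family of pairwise disjoint nonempty open intervals is countable. SH says that there is no Suslin line. A *Suslin tree* is a tree of height $\omega_1$ whose levels, chains and antichains are all countable. As usual, $\Theta$ is the least nonzero ordinal that is not a surjective image of $\mathbb R$.

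### Previous results

Friedman and Shelah showed that there is no Borel Suslin line, and Harrington, Marker and Shelah [4] strengthened this to a dichotomy for Borel orders. Under determinacy, the best results known to me are those of Chan and Jackson [2]:

* $\mathsf{AD}^+$ implies that no Suslin line is a surjective image of $\mathbb R$.
* $\mathsf{AD}^+ + V=\mathbf L(\mathcal P(\mathbb R))$ implies SH, and implies that there is no Suslin tree.

More recently, Sakai and Tanno [10], and independently Weinert (see [10]), showed from $\mathsf{AD}+V=\mathbf L(\mathbb R)$ that every uncountable linear order contains a copy of $\omega_1$, $\omega_1^*$ or $\mathbb R$.

Woodin's $\mathsf{AD}^+$ adds two assertions to $\mathsf{AD}+\mathsf{DC}_{\mathbb R}$: ordinal determinacy, and the existence of an $\infty$-Borel code for every set of reals. Whether they follow from $\mathsf{AD}+\mathsf{DC}_{\mathbb R}$ is a long-standing open problem. The proofs in [2] rest on $\infty$-Borel codes. They also leave open Hamkins's question [3] whether $\mathsf{ZF}+\mathsf{AD}$ settles SH.

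### New results

A *cut* of a linear order is any initial segment, including the empty set and the whole order. The *split Cantor set* is $2^\omega\times2$, ordered lexicographically.

**Theorem A** ($\mathsf{ZF}+\mathsf{AD}+\mathsf{DC}_{\mathbb R}$). *Let $L$ be a linear order. Suppose that, for some ordinal $\lambda$, either*

* (H1) *$L$ is a surjective image of $\lambda\times\mathbb R$, or*
* (H2) *$L$ is a surjective image of $\lambda\times\mathcal P(\mathbb R)$, and $\operatorname{cf}\Theta>\omega_1$.*

*Then:*

1. *$L$ embeds in the real line if and only if $L$ has no strictly monotone $\omega_1$-sequence of cuts and contains no copy of the split Cantor set.*
2. *$L$ is not a Suslin line.*
3. *If $L$ is uncountable, it contains a copy of $\omega_1$, $\omega_1^*$ or $\mathbb R$.*

In $\mathbf L(A,\mathbb R)$, for $A\subseteq\mathbb R$, every nonempty set is a surjective image of some $\lambda\times\mathbb R$. In $\mathbf L(\mathcal P(\mathbb R))$ every nonempty set is a surjective image of some $\lambda\times\mathcal P(\mathbb R)$. This gives the following.

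**Corollary.** *$\mathsf{ZF}+\mathsf{AD}+\mathsf{DC}_{\mathbb R}$ proves SH from either of these assumptions:*

* *$V=\mathbf L(A,\mathbb R)$ for some $A\subseteq\mathbb R$;*
* *$V=\mathbf L(\mathcal P(\mathbb R))$ and $\operatorname{cf}\Theta>\omega_1$ (for instance, $\Theta$ is regular).*

The second case applies equally to larger models such as $\mathbf L(\mathcal P(\mathbb R))[\mu]$, for any predicate $\mu$. Some assumption on the universe is necessary, both here and in [2].

**Theorem B.** *Every model $V$ of $\mathsf{ZF}+\mathsf{AD}+V=\mathbf L(\mathcal P(\mathbb R))$ has a symmetric extension with the same reals and sets of reals in which there are a Suslin line and a Suslin tree. The extension satisfies $\mathsf{AD}$, and it satisfies each of $\mathsf{DC}$, $\mathsf{AD}^+$ and $\mathsf{AD}_{\mathbb R}$ that holds in $V$.*

Under AD, $\mathbf L(\mathbb R)$ satisfies $\mathsf{DC}+\mathsf{AD}^++\mathsf{SH}$ (see [2]). So if $\mathsf{ZF}+\mathsf{AD}$ is consistent, SH is independent of $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}^+$. In particular, the answer to Hamkins's question is no.

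**What is not proved.** When $V=\mathbf L(\mathcal P(\mathbb R))$ and $\operatorname{cf}\Theta\in\{\omega,\omega_1\}$, I have not removed $\mathsf{AD}^+$ from the proof of the full SH. In that case Theorem A covers only orders satisfying (H1). I also do not know whether $\mathsf{DC}_{\mathbb R}$ can be omitted.

**Method.** The proof of Theorem A uses no inner models or forcing. Section 3 uses a game to pass from arbitrary sets of codes to compact ones. Section 4 uses a Wadge-minimal counterexample and Steel's separation theorem to show that all cuts have countable cofinality. Section 5 finishes with a Cantor scheme. Theorem B is proved in Section 6.

## 2. Preliminaries

In Sections 2–5 we assume $\mathsf{AD}+\mathsf{DC}_{\mathbb R}$.

Call a set *coded* if it is empty or a surjective image of $2^\omega$. Subsets, surjective images, finite products and countable powers of coded sets are coded, and $\omega_1$ is coded. Countable choice holds for subsets of a coded set.

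We use these standard consequences of AD:

* Every subset of a Polish space has the Baire property and the perfect set property.
* Every relation on $2^\omega$ with nonempty sections can be uniformized on a comeager set.
* $\omega_1$ is regular, and $\omega_1\to(\omega_1)^2_2$.

For the theorems of Kuratowski–Ulam, Mycielski and Galvin, and for $\mathbf\Sigma^1_1$-boundedness, see [8].

For $A,B\subseteq\omega^\omega$, write $B\le_W A$ if $B$ is a continuous preimage of $A$. Put $[A]=\{B:B\le_WA\}$ and $\neg A=\omega^\omega\setminus A$. The set $A$ is *selfdual* if $A\le_W\neg A$. For $p\in\omega^{<\omega}$, put $A_{\lfloor p\rfloor}=\{y:p^\frown y\in A\}$. We identify finite powers of $\omega^\omega$ with $\omega^\omega$. We need four facts.

**(W1)** (Wadge, Martin–Monk, Solovay; see [13], [11].) The strict part of $\le_W$ is wellfounded, and its rank function $A\mapsto\|A\|$ has range $\Theta$. Complements have equal rank. If $\|B\|<\|A\|$, then $B\le_WA$. If $\|B\|=\|A\|$, then $B\equiv_WA$ or $B\equiv_W\neg A$.

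**(W2)** (Steel–Van Wesep; see [13] and [1, Lemma 22].) If $A$ is selfdual, then for every $x\in\omega^\omega$ there is $n$ with $\|A_{\lfloor x\restriction n\rfloor}\|<\|A\|$.

For the next two facts, let $A\ne\emptyset,\omega^\omega$ be nonselfdual.

**(W3)** (See [13].) There is $U\subseteq\omega^\omega\times\omega^\omega$ in $[A]$ whose sections $U_r$ are exactly the members of $[A]$.

**(W4)** (Steel [12].) One of $[A]$ and $[\neg A]$ has the *separation property*: for any disjoint $P,Q$ in that class there is $E\in[A]\cap[\neg A]$ with $P\subseteq E$ and $E\cap Q=\emptyset$. Any such $E$ has $\|E\|<\|A\|$.

Call a linear order *tame* if it has no strictly monotone $\omega_1$-sequence of cuts and contains no copy of the split Cantor set. Suborders and reversals of tame orders are tame.

**Lemma 1.** *Every wellorderable family of cuts of a tame order is countable.*

*Proof.* Otherwise there is an injective $\omega_1$-sequence of cuts. Cuts are linearly ordered by inclusion, so $\omega_1\to(\omega_1)^2_2$ gives a strictly monotone subsequence of length $\omega_1$. ∎

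For a countable family $S=\{I_n:n\in\omega\}$ of cuts of $L$, define
$$e_S:L\to\mathbb R,\qquad e_S(t)=\sum\{2^{-n}:t\notin I_n\}.$$
This map is nondecreasing. Two points have the same image exactly when they belong to the same members of $S$. The nonempty fibers of $e_S$ are convex, and we call them *$S$-classes*. A class is *nontrivial* if it has more than one point.

**Lemma 2.** *If $L$ is coded and tame and $S$ is countable, there are only countably many nontrivial $S$-classes.*

*Proof.* Otherwise the set of $z\in\mathbb R$ with nontrivial fiber contains a Cantor set. By comeager uniformization, there is a smaller Cantor set on which we can choose points $a_z<b_z$ in $e_S^{-1}(z)$. Every Cantor set in $\mathbb R$ contains an order copy of $(2^\omega,<_{\rm lex})$. The corresponding points $a_z,b_z$ form a split Cantor set. ∎

## 3. Compact sets of codes

Give $L$ the order topology and $L^2$ the product topology. The use of category in the next proof is in the spirit of the generic codes of Kechris and Woodin [9] and of H. Friedman's Borel diagonalization theorem.

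**Lemma 3.** *Let $L$ be coded and tame, let $B\subseteq2^\omega$, and let $\pi:B\to L^2$ be any function. There are compact sets $K_n\subseteq B$, for $n\in\omega$, such that $\pi[\bigcup_nK_n]$ is dense in $\pi[B]$.*

*Proof.* We may assume that $B\neq\emptyset$. Consider the game in which the players alternate bits. Player I's bits code a sequence $(x_n)\in(2^\omega)^\omega$, and II's bits form $y\in2^\omega$. Player I wins if all $x_n$ lie in $B$ and
$$y\in B\implies\pi(y)\in\overline{\{\pi(x_n):n\in\omega\}}.$$

If I has a winning strategy, let $K_n$ be the range of the resulting continuous map $y\mapsto x_n$. These sets are as required.

Suppose instead that II has a winning strategy. It gives $F:B^\omega\to B$ such that, for every $\vec x\in B^\omega$,
$$\pi(F(\vec x))\notin\overline{\{\pi(x_n):n\in\omega\}}.$$
We derive a contradiction by iterating $F$ along wellfounded trees.

Let $\Omega$ be the set of functions $w:\omega^{<\omega}\to\omega_1$ such that, for all $s$ and $n$, either $w(s^\frown n)<w(s)$ or $w(s^\frown n)=w(s)=0$. Put
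$$\Omega_\alpha=\{w\in\Omega:w(\emptyset)=\alpha\},\qquad\Omega_{<\alpha}=\bigcup_{\beta<\alpha}\Omega_\beta .$$
For $0<\alpha<\omega_1$, the set $\Omega_{<\alpha}$ is closed in a countable power of the countable discrete space $\alpha$. So it is a nonempty Polish space, in which each $\Omega_\beta$ with $\beta<\alpha$ is clopen. Write $w_n(s)=w(\langle n\rangle^\frown s)$. For $\alpha>0$, the map $w\mapsto(w_n)_n$ is a homeomorphism of $\Omega_\alpha$ onto $(\Omega_{<\alpha})^\omega$.

A *basic set* is a nonempty set $\{w\in\Omega:p\subseteq w\}$, where $p$ is a finite partial function with $\emptyset\in\operatorname{dom}p$. The family of all basic sets is wellorderable. Those contained in $\Omega_\alpha$ form a countable base for it.

Fix $x^*\in B$. By recursion on $w(\emptyset)$, define $\operatorname{ev}(w)=x^*$ if $w(\emptyset)=0$, and $\operatorname{ev}(w)=F((\operatorname{ev}(w_n))_n)$ otherwise. Let $h=(k_0,k_1)=\pi\circ\operatorname{ev}$. Then
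$$h(w)\notin\overline{\{h(w_n):n\in\omega\}}\qquad\text{whenever }w(\emptyset)>0.\tag{1}$$

For a basic set $W$ and $k\in\{k_0,k_1\}$, define cuts
$$I(W,k)=\{t:t<k(w)\text{ for comeager many }w\in W\},$$
$$J(W,k)=\{t:t\le k(w)\text{ for comeager many }w\in W\}.$$
The family $S$ of all these cuts is wellorderable, hence countable by Lemma 1.

**Claim.** *For each $\alpha<\omega_1$ and $k\in\{k_0,k_1\}$, the $S$-class of $k(w)$ is a singleton for comeager many $w\in\Omega_\alpha$.*

Suppose not. By Lemma 2 and the Baire property, there are a nontrivial class $C$ and a basic set $W$ such that $k(w)\in C$ for comeager many $w\in W$.

For each $t\in C$, the set $k^{-1}(t)$ is meager in $W$. Otherwise it is comeager in some basic $W'$. Then $J(W',k)\setminus I(W',k)=\{t\}$, so $C=\{t\}$.

There are now two cases.

* For some $t\in C$, the set $\{w\in W:t<k(w)\}$ is nonmeager. Then $t\in I(W',k)$ for some basic $W'\subseteq W$. Since $C$ is an $S$-class, $C\subseteq I(W',k)$. So for comeager many $v\in W'$, we have $k(v)<k(w)$ for comeager many $w\in W'$.
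* There is no such $t$. Then for comeager many $v\in W$, we have $k(w)<k(v)$ for comeager many $w\in W$.

In either case, the Kuratowski–Ulam theorem makes an asymmetric relation comeager in the square of a nonempty Polish space. Its converse is then comeager too, which is impossible. This proves the claim.

Put $e=e_S$ and $\hat h=(e\circ k_0,e\circ k_1):\Omega\to\mathbb R^2$. If $t$ has a singleton class, then $u<t$ implies $e(u)<e(t)$, and $t<v$ implies $e(t)<e(v)$. Hence every neighborhood of $t$ contains the $e$-preimage of a neighborhood of $e(t)$. By (1) and the claim, for each $\alpha>0$,
$$\hat h(w)\notin\overline{\{\hat h(w_n):n\in\omega\}}\qquad\text{for comeager many }w\in\Omega_\alpha.\tag{2}$$

Let $\mathcal O_\alpha$ be the set of rational open rectangles $O\subseteq\mathbb R^2$ for which $\hat h^{-1}[O]$ is nonmeager in $\Omega_{<\alpha}$. These sets are nondecreasing in $\alpha$. For $\alpha>0$, comeager many $w\in\Omega_\alpha$ have both of the following properties.

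* Every rational open rectangle containing $\hat h(w)$ belongs to $\mathcal O_{\alpha+1}$. This only requires $w$ to avoid countably many meager sets.
* Every $O\in\mathcal O_\alpha$ contains some $\hat h(w_n)$. Indeed, $\hat h^{-1}[O]$ contains a nonempty open subset of $\Omega_{<\alpha}$ minus a meager set. Comeager many sequences in $(\Omega_{<\alpha})^\omega$ have a term in that open set and no term in that meager set.

Take $w$ with both properties and satisfying (2). Some rational open rectangle contains $\hat h(w)$ and no $\hat h(w_n)$. It belongs to $\mathcal O_{\alpha+1}\setminus\mathcal O_\alpha$. Thus the $\mathcal O_\alpha$ form a strictly increasing $\omega_1$-sequence of subsets of a countable set, a contradiction. ∎

## 4. Cuts have countable cofinality

With choice, the next lemma is trivial. Without choice, an order in which every countable set is bounded need not have an increasing $\omega_1$-sequence of cuts.

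**Lemma 4.** *If $L$ is coded and tame, then every cut of $L$ has a countable cofinal subset, and every final segment has a countable coinitial subset.*

*Proof.* By symmetry it suffices to treat cuts. Suppose that the cut $M$ has no countable cofinal subset. Then $M$ is nonempty, and every countable subset of $M$ has a strict upper bound in $M$. Call a function into $M$ *cofinal* if its range is cofinal.

**(a)** *If $M$ is the union of a wellorderable family of cuts, then one of them equals $M$.*

The family is countable by Lemma 1. If all its members were proper subsets of $M$, we could choose a point of $M$ outside each. An upper bound of these points in $M$ would lie outside the union.

**(b)** *If $B\subseteq(\omega^\omega)^3$ and $g:B\to M$ is cofinal, then $g$ is cofinal on some compact $K\subseteq B$.*

Embed $(\omega^\omega)^3$ homeomorphically in $2^\omega$, and apply Lemma 3 to $\pi=(g,g)$. For each $a\in M$, the open set $\{t:t>a\}\times L$ meets $\pi[B]$, so it meets some $\pi[K_n]$. Thus the downward closures of the sets $g[K_n]$ cover $M$, and (a) applies.

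A *system* is a pair $f=(f^-,f^+)$ of functions $\omega^\omega\to M$ such that $f^-\le f^+$ pointwise and $f^-$ is cofinal. For $a,b\in M$, a set $E\subseteq\omega^\omega$ *separates $(a,b)$ for $f$* if, for all $x$,
$$f^+(x)\le a\implies x\in E,\qquad\qquad f^-(x)\ge b\implies x\notin E.$$
This property persists when $a$ is decreased or $b$ is increased. So for any $\Gamma\subseteq\mathcal P(\omega^\omega)$, the set
$$M(f,\Gamma)=\{a\in M:\text{for some }b\in M,\text{ some }E\in\Gamma\text{ separates }(a,b)\text{ for }f\}$$
is a cut. Say that $\Gamma$ *handles* $f$ if $M(f,\Gamma)=M$.

Some system is handled by a class of the form $[A]$. For example, take a surjection $\rho:\omega^\omega\to M$, put $f^-=f^+=\rho$, and let $A=\{(x,y):\rho(x)\le\rho(y)\}$. The sets $\{x:\rho(x)\le a\}$ belong to $[A]$ and provide the separations.

Now fix a system $f$ and a set $A$ such that $[A]$ handles $f$, with $\xi=\|A\|$ least possible over all such pairs. Put $\Lambda=\{E:\|E\|<\xi\}$.

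**(c)** *$\Lambda$ handles no system.*

If $\Lambda$ handled $g$, then by (a) the sets of some single rank $\eta<\xi$ would handle $g$. Take $A'$ of rank $\eta$. By (W1), $[A']\cup[\neg A']$ handles $g$, and hence one of these two classes does. This contradicts the minimality of $\xi$.

We contradict (c) in each of two cases.

**Case 1: $A$ is selfdual.** If $f^-$ is cofinal on the basic neighborhood determined by $p\in\omega^{<\omega}$, then by (a) it is cofinal on the one determined by some $p^\frown i$. So there is $x$ such that $f^-$ is cofinal on every neighborhood of $x$. Define systems $f_n$ by
$$f_n^\pm(y)=f^\pm((x\restriction n)^\frown y).$$

Let $a\in M$, and let $E\in[A]$ separate some $(a,b)$ for $f$. There is $n$ with $E_{\lfloor x\restriction n\rfloor}\in\Lambda$. Indeed, if $E\in\Lambda$, take $n=0$. Otherwise $E\equiv_WA$ is selfdual, and (W2) applies. The set $E_{\lfloor x\restriction n\rfloor}$ separates $(a,b)$ for $f_n$.

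Thus $M=\bigcup_nM(f_n,\Lambda)$. By (a), $\Lambda$ handles some $f_n$, contrary to (c).

**Case 2: $A$ is nonselfdual.** Neither $\{\emptyset\}$ nor $\{\omega^\omega\}$ handles a system, so $A\ne\emptyset,\omega^\omega$. Take $U$ as in (W3), and let
$$B=\{(x,x',r):U_r\text{ separates }(f^+(x),f^-(x'))\text{ for }f\}.$$
Every $x$ occurs as a first coordinate in $B$, because $[A]$ handles $f$ and $f^-$ is cofinal. By (b), the map $(x,x',r)\mapsto f^-(x)$ is cofinal on a compact set $K\subseteq B$. Fix a continuous surjection $z\mapsto(x_z,x'_z,r_z)$ from $\omega^\omega$ onto $K$. For **all** $z,y\in\omega^\omega$ we then have
$$f^+(y)\le f^+(x_z)\implies y\in U_{r_z},\tag{3}$$
$$f^-(y)\ge f^-(x'_z)\implies y\notin U_{r_z}.\tag{4}$$
Taking $y=x_z$ shows that $f^-(x_z)<f^-(x'_z)$. Hence
$$g^-(z)=f^-(x_z),\qquad g^+(z)=f^+(x'_z)$$
defines a system $g$. We show that $\Lambda$ handles $g$. Fix $a\in M$.

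*Suppose that $[A]$ has the separation property.* Choose $E\in[A]$ separating some $(a,b_0)$ for $f$. Choose $y$ with $f^-(y)\ge b_0$, and put $b=f^+(y)$. The sets
$$P=\{z:x'_z\in E\},\qquad Q=\{z:y\in U_{r_z}\}$$
belong to $[A]$, and they have these properties.

* If $z\in P$, then $f^-(x'_z)<b_0\le f^-(y)$, so $z\notin Q$ by (4).
* If $g^+(z)\le a$, then $x'_z\in E$, so $z\in P$.
* If $g^-(z)\ge b$, then $f^+(y)\le f^-(x_z)\le f^+(x_z)$, so $z\in Q$ by (3).

*Suppose instead that $[\neg A]$ has the separation property.* Choose $y$ with $f^-(y)\ge a$. Choose $b\in M$ and $E\in[A]$ separating $(f^+(y),b)$ for $f$. The sets
$$P=\{z:y\notin U_{r_z}\},\qquad Q=\{z:x_z\notin E\}$$
belong to $[\neg A]$, and they have these properties.

* If $z\in Q$, then $f^+(x_z)>f^+(y)$, so $z\notin P$ by (3).
* If $g^+(z)\le a$, then $f^-(x'_z)\le a\le f^-(y)$, so $z\in P$ by (4).
* If $g^-(z)\ge b$, then $x_z\notin E$, so $z\in Q$.

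By (W4), one of these alternatives applies. It gives a set in $\Lambda$ that contains $P$ and misses $Q$, and this set separates $(a,b)$ for $g$. So $\Lambda$ handles $g$, contrary to (c). ∎

## 5. Proof of Theorem A

In this section a *pair* is an element $(a,b)\in L^2$ with $a<b$. A set $D\subseteq L$ *pierces* the pair if $D\cap[a,b]\neq\emptyset$. A set of pairs is *small* if one countable set pierces all its members.

For countable $D\subseteq L$, let $S_D$ consist of $\emptyset$ and the cuts $\{t:t<d\}$ and $\{t:t\le d\}$ for $d\in D$. Then $D$ pierces $(a,b)$ exactly when $a$ and $b$ lie in different $S_D$-classes.

**Proposition 5.** *If $L$ is coded and tame, then the set of all pairs is small.*

*Proof.* We first establish three facts.

**(i)** *A countable union of small sets is small.* This follows from countable choice for coded sets.

**(ii)** *If $X$ is small, so is the set of pairs in $\overline X$.*

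Let a countable set $D$ pierce all members of $X$. Form $D'$ by adding to $D$ the least and greatest points of the nontrivial $S_D$-classes, where these exist. By Lemma 2, $D'$ is countable.

Suppose that $D'$ does not pierce a pair $(a,b)$. Then $a$ and $b$ lie in one $S_D$-class $C$, and there are $u,v\in C$ with $u<a<b<v$. The neighborhood $\{t:u<t<v\}^2$ of $(a,b)$ contains no pair pierced by $D$. So $(a,b)\notin\overline X$.

**(iii)** *If $X$ is not small, there is $t\in L$ such that neither of the sets*
$$X^{<t}=\{(a,b)\in X:b<t\},\qquad X^{>t}=\{(a,b)\in X:a>t\}$$
*is small.*

The set $I=\{t:X^{<t}\text{ is small}\}$ is a cut. Suppose that $X^{>t}$ is small for every $t\notin I$. By Lemma 4, take a countable $D_0$ cofinal in $I$ and a countable $D_1$ coinitial in $L\setminus I$.

Let $(a,b)\in X$ be a pair not pierced by $D_0\cup D_1$. If $a\in I$, some $t\in D_0$ is at least $a$, and so $(a,b)\in X^{<t}$. If $a\notin I$, some $t\in D_1$ is at most $a$, and so $(a,b)\in X^{>t}$. By (i), $X$ is small. This proves (iii).

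Now suppose that the set of all pairs is not small. Fix a surjection $\pi$ from $2^\omega$ onto it, and call $B\subseteq2^\omega$ *large* if $\pi[B]$ is not small. By Lemma 3, (i) and (ii), every large set has a large compact subset.

Using (iii) and $\mathsf{DC}_{\mathbb R}$, choose large compact sets $K_s$ for $s\in2^{<\omega}$ such that:

* $K_{s^\frown0}$ and $K_{s^\frown1}$ are subsets of $K_s$;
* every pair in $\pi[K_{s^\frown0}]$ lies entirely below every pair in $\pi[K_{s^\frown1}]$.

For $z\in2^\omega$, let $x_z$ be the lexicographically least point of the nonempty compact set $\bigcap_nK_{z\restriction n}$. Write $\pi(x_z)=(a_z,b_z)$. Then $a_z<b_z$, and $z<_{\rm lex}z'$ implies $b_z<a_{z'}$. These points form a split Cantor set, contrary to tameness. ∎

Now let $L$ satisfy (H1) or (H2). Then $L$ is covered by a wellordered family $(L_i)$ of subsets such that

$$\text{the union of any at most }\omega_1\text{ of the }L_i\text{ is coded.}\tag{5}$$

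Under (H1), take the images of the sets $\{\alpha\}\times\mathbb R$. Under (H2), take the images of the sets $\{\alpha\}\times\{A:\|A\|<\gamma\}$ for $\alpha<\lambda$ and $\gamma<\Theta$. Any $\omega_1$ such ordinals $\gamma$ are bounded below $\Theta$. By (W1), the sets of reals involved are then all continuous preimages of one set, which gives (5).

Replacing the family by its pairwise unions, we may also assume that any two points lie in a common $L_i$.

**Proposition 6.** *If $L$ is tame and satisfies (H1) or (H2), then the set of all pairs is small.*

*Proof.* Define indices $i_\alpha$ for $\alpha<\omega_1$ recursively, for as long as possible. Put $Y_\alpha=\bigcup_{\beta<\alpha}L_{i_\beta}$. Let $i_\alpha$ be least such that $L_{i_\alpha}$ contains both points of a pair not pierced by $Y_\alpha$.

Suppose that the recursion runs for $\omega_1$ steps. Then $Y_{\omega_1}$ is coded and tame. By Proposition 5, a countable $D\subseteq Y_{\omega_1}$ pierces all its pairs. But $D\subseteq Y_\alpha$ for some $\alpha<\omega_1$, contrary to the choice of $i_\alpha$.

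So some coded set $Y=Y_\alpha$ pierces all pairs of $L$. Take a countable $D\subseteq Y$ piercing all pairs of $Y$. Each $S_D$-class of $L$ contains at most one point of $Y$. It therefore has at most three points, since four points would give two disjoint closed intervals inside the class, both meeting $Y$.

A point $t\in L$ is thus determined by $e_{S_D}(t)$ and its position in its class. So $L$ injects into $\mathbb R\times3$ and is coded. Apply Proposition 5. ∎

**Proof of Theorem A(1).** If $L$ is tame, Proposition 6 gives a countable $D$ piercing all pairs, and $e_{S_D}$ embeds $L$ in $\mathbb R$.

For the converse, we show that every complete dense order with the countable chain condition is tame. This covers $\mathbb R$, and hence its suborders.

A split Cantor set would give uncountably many disjoint nonempty open intervals. Also, at most two cuts have any given supremum. So a strictly monotone $\omega_1$-sequence of cuts would give a strictly monotone $\omega_1$-sequence of points. Its consecutive terms would again bound uncountably many disjoint nonempty open intervals. ∎

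**Proof of Theorem A(2).** As just shown, a Suslin line is tame. By Proposition 6, a countable set pierces all its pairs. In a dense order such a set is dense, contradicting nonseparability. ∎

**Proof of Theorem A(3).** Suppose that $L$ is uncountable and contains no copy of $\mathbb R$. Then it contains no copy of $(2^\omega,<_{\rm lex})$. By the perfect set property it does not embed in $\mathbb R$. By part (1), after reversing $L$ if necessary, there is a strictly increasing sequence $(I_\alpha)_{\alpha<\omega_1}$ of cuts.

Put $C_\alpha=I_{\alpha+1}\setminus I_\alpha$. Taking the least $L_i$ meeting each $C_\alpha$ and using (5), we obtain $\pi:2^\omega\to L$ whose range meets every $C_\alpha$.

Let WO be the set of reals coding wellorders of $\omega$, and let $|x|$ be the order type coded by $x$. Consider the Solovay game in which I plays $x$ and II plays $y$. Player II wins if $x\notin\mathrm{WO}$ or $\pi(y)\in\bigcup_{\beta\ge|x|}C_\beta$. By $\mathbf\Sigma^1_1$-boundedness, I has no winning strategy, so II has one.

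For infinite $\alpha<\omega_1$, let $Z_\alpha$ be the Polish space of bijections $\omega\to\alpha$. Each such bijection determines a code for $\alpha$. So II's strategy gives, uniformly in $\alpha$, maps $k_\alpha:Z_\alpha\to\bigcup_{\beta\ge\alpha}C_\beta$.

Suppose that all fibers of some $k_\alpha$ are meager. By the theorems of Kuratowski–Ulam and Mycielski, $k_\alpha$ is injective on a copy of $2^\omega$. By Galvin's theorem, it is strictly monotone for the lexicographic order on a perfect subset of that copy. This embeds $(2^\omega,<_{\rm lex})$ in $L$, a contradiction.

So each $k_\alpha$ is constant on a comeager subset of some basic open set. Take the first such basic set, using a fixed wellorder of $\omega_1^{<\omega}$, and let $t_\alpha$ be the constant value. Since $t_\alpha\in\bigcup_{\beta\ge\alpha}C_\beta$, the sequence $(t_\alpha)$ has a strictly increasing subsequence of length $\omega_1$. ∎

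## 6. Proof of Theorem B

Assume that $V\models\mathsf{ZF}+\mathsf{AD}+V=\mathbf L(\mathcal P(\mathbb R))$, and put $X=\mathcal P(\mathbb R)$. Fix a definable pairing function on $X$. Every set is ordinal definable from an element of $X$, and every nonempty set is a surjective image of some $\lambda\times X$.

We add a very symmetric copy of a simple tree, using a forcing that adds no sets of reals. The construction is of Jech–Sochor type; see [5] for symmetric extensions. The preservation of DC in the symmetric model follows a standard pattern; compare [7].

### The forcing

Let $H$ be the additive group of finitely supported functions $\omega_1\to\mathbb Z$. Choose a regular cardinal $\kappa$ of HOD that is not a surjective image of $X$. Let $\mathbb P$ consist of the functions in HOD from an ordinal below $\kappa$ into $H$, ordered by extension.

The next lemma is a variant of Easton's lemma (see [6]).

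**Lemma 7.** *In $V$, the intersection of any family $(D_x)_{x\in X}$ of dense open subsets of $\mathbb P$ is dense.*

*Proof.* The family is ordinal definable from one element of $X$. Let that parameter vary, and use $\mathbb P$ whenever the definition fails to give a dense open set. By pairing, we obtain an ordinal definable family $(E_y)_{y\in X}$ of dense open sets that includes every $D_x$.

Put $X(q)=\{y:q\in E_y\}$. Suppose that no extension $q$ of $p$ has $X(q)=X$. Then every extension $q$ of $p$ has an extension $q'$ with $X(q')\supsetneq X(q)$.

Start with $p_0=p$. Take the least such extension in the canonical wellorder of HOD at successor stages, and take unions at limit stages. Each initial part of this sequence is ordinal definable, and so lies in HOD. As $\kappa$ is regular in HOD, the construction runs for $\kappa$ steps.

The sets $X(p_{i+1})\setminus X(p_i)$, for $i<\kappa$, are nonempty and pairwise disjoint. This gives a surjection of $X$ onto $\kappa$, a contradiction. ∎

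Let $G$ be $\mathbb P$-generic over $V$. By Lemma 7, if $Z$ is a surjective image of $X$ in $V$, then $V[G]$ has no new functions from $Z$ into $V$. In particular, there are no new reals, sets of reals, subsets of $\omega_1$, subsets of $X^{<\omega}$, or $\omega$-sequences of elements of $V$.

Consequently, in every intermediate model $\omega_1$ is unchanged and regular, and AD holds. The statements $\mathsf{AD}_{\mathbb R}$ and $\mathsf{DC}_{\mathbb R}$ are preserved, since they concern only sets of reals. So is $\mathsf{AD}^+$: the old $\infty$-Borel codes still work, and for $\lambda<\Theta$ there are no new elements of $\lambda^\omega$ and no new continuous maps $\lambda^\omega\to\omega^\omega$.

### The symmetric model

Let $T_\alpha$ be the set of finitely supported functions $\alpha\to\mathbb Z$. Let $T=\bigcup_{\alpha<\omega_1}T_\alpha$, ordered by inclusion. It has size $\omega_1$, and each $T_{\le\alpha}=\bigcup_{\beta\le\alpha}T_\beta$ is countable.

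The group $H$ acts on $T$ by tree automorphisms: $h\cdot t=t+h\restriction\operatorname{dom}t$. Put $H_\alpha=\{h\in H:h\restriction\alpha=0\}$. If $t\in T_\beta$ and $\beta>\alpha$, the $H_\alpha$-orbit of $t$ consists of all members of $T_\beta$ extending $t\restriction\alpha$.

Let $\mathcal G$ be the group of eventually constant functions $\gamma:\kappa\to H$ in HOD, and write $\gamma(\infty)$ for the eventual value. This group acts on $\mathbb P$ by $(\gamma p)(i)=p(i)+\gamma(i)$. The subgroups
$$\mathcal G_\alpha=\{\gamma\in\mathcal G:\operatorname{ran}\gamma\subseteq H_\alpha\},\qquad\alpha<\omega_1,$$
generate a filter, which is normal because $\mathcal G$ is abelian. Let $N$ be the corresponding symmetric extension, so $V\subseteq N\subseteq V[G]$.

**Lemma 8.** *If $V\models\mathsf{DC}$, then $N\models\mathsf{DC}$.*

*Proof.* We first show that $V[G]\models\mathsf{DC}$. Every nonempty set of $V[G]$ is a surjective image of a set of names, and hence of some $\lambda\times X$. So it suffices to consider a relation $R\in V[G]$ on $\lambda\times X$ in which every point has a successor.

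Call $(x_0,\dots,x_n)\in X^{<\omega}$ *admissible* if the following recursion is defined through stage $n$: put $\alpha_0=0$, and let $\alpha_{i+1}$ be the least $\alpha$ with $(\alpha_i,x_i)\mathrel R(\alpha,x_{i+1})$. The admissible sequences form a tree on $X$ without terminal nodes. This tree belongs to $V$, so it has an infinite branch. The branch yields an infinite $R$-chain.

Next let $(y_n)\in V[G]$ be a sequence of elements of $N$. Choose hereditarily symmetric names $\dot y_n$ for them in $V[G]$. The sequence of names belongs to $V$. Since $\omega_1$ is regular, one $\mathcal G_\alpha$ fixes all the $\dot y_n$. Hence $(y_n)\in N$. So $N$ is closed under $\omega$-sequences in $V[G]$, and it inherits DC. ∎

Let $g=\bigcup G:\kappa\to H$. For $\gamma\in\mathcal G$, $\alpha<\omega_1$ and $t\in T_\alpha$, define
$$c_{\gamma,\alpha}=\big\langle(g(i)-\gamma(i))\restriction\alpha:i<\kappa\big\rangle,\qquad A_t=\{c_{\gamma,\alpha}:\gamma\in\mathcal G,\ \gamma(\infty)\restriction\alpha=t\}.$$
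For $\delta\in\mathcal G$, the canonical names satisfy
$$\delta\dot c_{\gamma,\alpha}=\dot c_{\gamma+\delta,\alpha},\qquad\delta\dot A_t=\dot A_{\delta(\infty)\cdot t}.$$
Both names are fixed by $\mathcal G_\alpha$, so they are hereditarily symmetric.

The map $j(t)=A_t$ is injective in $V[G]$. Indeed, any $c\in A_t$ determines $\alpha=\operatorname{dom}t$, and $t$ is the eventual value of $g(i)\restriction\alpha-c(i)$.

The formula for $\delta\dot A_t$ has two immediate consequences.

* $N$ contains $T^*=j[T]$ and the $j$-image of every $H$-invariant relation on $T$ that belongs to $V$. In particular, it contains the tree order of $T^*$.
* $N$ contains $j\restriction T_{\le\alpha}$ for each $\alpha<\omega_1$, since its canonical name is fixed by $\mathcal G_\alpha$. So each $j[T_{\le\alpha}]$ is countable in $N$.

**Lemma 9.** *If $Y\subseteq T$ and $j[Y]\in N$, then $Y$ is $H_\alpha$-invariant for some $\alpha<\omega_1$.*

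*Proof.* We have $Y\in V[G]$, and so $Y\in V$. Take a name $\dot Z$ for $j[Y]$ that is fixed by some $\mathcal G_\alpha$. Take $p\in G$ forcing $\dot Z=\{\dot A_t:t\in Y\}$.

Given $h\in H_\alpha$, let $\delta$ be $0$ on $\operatorname{dom}p$ and constantly $h$ afterwards. Then $\delta\in\mathcal G_\alpha$ and $\delta p=p$. So $p$ also forces $\dot Z=\{\dot A_{h\cdot t}:t\in Y\}$. Since $j$ is injective, $h\cdot Y=Y$. ∎

### The Suslin tree

In $N$, the tree $T^*$ has height $\omega_1$ and countable levels. Let $j[Y]\in N$, and take $\alpha$ as in Lemma 9.

If $Y$ is a chain, it has no node above level $\alpha$, because the orbit of such a node contains incomparable nodes.

Suppose that $Y$ is an antichain and $s\in T_\alpha$. If $Y$ contains an extension of $s$ on a level $\beta>\alpha$, it contains every extension of $s$ on that level. This can happen for at most one $\beta$. Since $T_\alpha$ is countable, the levels meeting $Y$ are bounded below $\omega_1$.

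In both cases $j[Y]$ is countable in $N$. So $T^*$ is a Suslin tree in $N$.

### The Suslin line

Order $T\setminus\{\emptyset\}$ lexicographically: $s\prec t$ if $s\subsetneq t$, or if $s(\xi)<t(\xi)$ at the first coordinate where both are defined and differ. This linear order is $H$-invariant and has no endpoints. Each *cone* $\{v:v\supseteq u\}$, for $u\neq\emptyset$, is infinite and convex.

If $s\prec t$, a whole cone lies strictly between $s$ and $t$. When $s\subsetneq t$, take the cone above $s^\frown(t(\operatorname{dom}s)-1)$. Otherwise take the cone above $s^\frown0$. In particular, the order is dense.

Let $Q\in N$ be the copy of this order under $j$, and work in $N$. Let $L$ be the Dedekind completion of $Q$, without endpoints. It is complete and dense, and $Q$ is dense in it.

*The countable chain condition.* Let $\mathcal I$ be a family of pairwise disjoint nonempty open intervals of $L$. Consider the nodes of $Q$ whose cones are contained in a member of $\mathcal I$, and let $Z$ be the set of tree-minimal such nodes. Then $Z$ is an antichain of $T^*$, so it is countable. Every member of $\mathcal I$ contains a cone, and by disjointness it contains the cone of a member of $Z$. Thus $Z$ maps onto $\mathcal I$, and $\mathcal I$ is countable.

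*Nonseparability.* Suppose that $\{d_n:n\in\omega\}$ is dense in $L$. Whenever $d_m<d_n$, let $\beta_{m,n}$ be the least height of a node of $Q$ strictly between them. Choose a node $u$ whose height exceeds every $\beta_{m,n}$. The cone of $u$ is infinite and convex in $Q$, so it contains $Q\cap(d_m,d_n)$ for some $d_m<d_n$. Then $\beta_{m,n}$ is at least the height of $u$, a contradiction.

So $L$ is a Suslin line in $N$. This completes the proof of Theorem B. ∎

## References

1. A. Andretta, *Equivalence between Wadge and Lipschitz determinacy*, Ann. Pure Appl. Logic 123 (2003).
2. W. Chan and S. Jackson, *$L(\mathbb R)$ with determinacy satisfies the Suslin hypothesis*, Adv. Math. 346 (2019); arXiv:1803.08201.
3. J. D. Hamkins, *Does ZF+AD settle the original Suslin hypothesis?*, MathOverflow question, as cited in [2].
4. L. Harrington, D. Marker and S. Shelah, *Borel orderings*, Trans. Amer. Math. Soc. 310 (1988).
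5. T. Jech, *The Axiom of Choice*, North-Holland, 1973.
6. T. Jech, *Set Theory*, third edition, Springer, 2003.
7. A. Karagila, *Preserving Dependent Choice*, arXiv:1810.11301.
8. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
9. A. S. Kechris and W. H. Woodin, *Generic codes for uncountable ordinals, partition properties, and elementary embeddings*, in The Cabal Seminar, Volume I, Cambridge University Press, 2008.
10. H. Sakai and T. Tanno, *Perfect set dichotomy theorem in generalized Solovay model*, arXiv:2512.03386.
11. R. M. Solovay, *The independence of DC from AD*, in Cabal Seminar 76–77, Lecture Notes in Math. 689, Springer, 1978.
12. J. R. Steel, *Determinateness and the separation property*, J. Symbolic Logic 46 (1981).
13. R. Van Wesep, *Wadge degrees and descriptive set theory*, in Cabal Seminar 76–77, Lecture Notes in Math. 689, Springer, 1978.
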